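\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}

\newcommand{\Ou}{\mathcal O}
\newcommand{\Py}{\mathbb P}
\newcommand{\m}{\mathfrak m}
\newcommand{\Kb}{\overline K}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\title{Geometrically elliptic regular curves of arbitrary genus\\ via ruled surfaces and descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borelli, Moreira and Salom\~ao classified the non-hyperelliptic regular curves of genus three and geometric genus one over a separably closed field $K$ of characteristic three. We extend this classification to every genus $g\geq 2$. More precisely, we give normal forms, and decide all isomorphisms, for the regular curves whose base extension to $K^{1/3}$ has a smooth normalization of genus one. For $g\leq 4$ these are all the regular curves of geometric genus one. The proof rests on a correspondence, valid for all regular curves over any field of characteristic three, with sections of Frobenius twists of ruled surfaces. We also characterize, in every characteristic $p$ and every genus, the curves over $K^{1/p}$ which come from regular curves over a separably closed field $K$. The criterion is expressed by connections, but requires neither integrability nor zero $p$-curvature.
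\end{abstract}

\section{Introduction}

In characteristic zero, the general fiber of a dominant morphism between smooth varieties is smooth. Zariski \cite{Za} noticed that this theorem of Bertini fails in characteristic $p>0$. When the fibers are curves, the failure is recorded by the generic fiber, which is a regular but non-smooth curve over an imperfect field. Such curves lie behind the quasi-elliptic surfaces of \cite{BM} and Raynaud's counterexamples to Kodaira vanishing \cite{Ra}.

Their classification has mostly advanced one genus at a time, guided by Tate's bound $p\leq 2g+1$ (see \cite{Ta}). Genus one was treated in \cite{Qu}, genus two in \cite{BN} and \cite{SS}, and the genera $(p-1)/2$ and $(p+1)/2$ in \cite{St} and \cite{SV}. For genus three in small characteristic we mention \cite{Sa}, \cite{HS1} and \cite{HS2}.

The closest work to ours is that of Borelli, Moreira and Salom\~ao \cite{BMS}. Over a separably closed field of characteristic three, they proved that the non-hyperelliptic regular curves of genus three and geometric genus one form three families $\mathcal C_0,\mathcal C_1,\mathcal C_2$ of plane quartics, and they found the isomorphisms between them. Their approach starts from the question of which singular curves over $K^{1/p}$ come from regular curves over $K$.

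Our main purpose is to remove the restriction on the genus from that classification. For a regular curve $C$, let $C_1$ be the normalization of its Frobenius pullback $C^{(p)}$. We proceed in three steps.
\begin{enumerate}
\item We answer the above descent question for abstract curves, in every characteristic.
\item We describe all regular curves $C$ in characteristic three by means of ruled surfaces over $C_1$.
\item We make this description explicit, in every genus, when $C_1$ is an elliptic curve.
\end{enumerate}

After some preliminaries in Section \ref{s2}, the first step is carried out in Section \ref{s3}. In \cite{BMS} it is shown that a subvariety of $\Py^n_{K^{1/p}}$ descends exactly when its ideal is stable under the derivations of the base field. Theorem \ref{descent} fixes no embedding, and it also decides whether the descended curve can be taken regular. For ordinary cusps in characteristic three, it says that the Kodaira--Spencer class of the pointed normalization must be a combination of the Schiffer variations at the marked points, with no zero coefficient (Corollary \ref{cusps}).

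In Section \ref{s4} we show that a regular curve $C$ over any field of characteristic three is the same thing as a regular curve $X=C_1$, a ruled surface over $X$, and a suitable section of its Frobenius twist (Theorem \ref{ruled}). The embedding of a triple cover in a $\Py^1$-bundle is a known device, see \cite{Mi}, \cite{Pa} and \cite{CE}, and Frobenius preimages of sections appear in \cite{Ra}. We prove directly the version that we need. We also show that, over an imperfect field, every ruled surface occurs (Proposition \ref{bertini}).

Section \ref{s5} contains the main result. Let $K$ be separably closed and imperfect of characteristic three. The regular curves of genus $g\geq 2$ for which $C_1$ is an elliptic curve are exactly those given by
\[
y^2=x^3+a_2x^2+a_4x+a_6,\qquad z^3=f(x,y),
\]
where $f$ is separating, satisfies an explicit condition at no more than $g-1$ points, and belongs to one of the following families (Theorems \ref{converse} and \ref{main}). Here $O$ is the point at infinity of the cubic.
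\begin{itemize}
\item[$\mathcal K_{g,m}$:] $\Div(f)=B-A-3D$, where $A,B$ are disjoint effective divisors with $\deg A+\deg B=g-1$ and $\deg D=m$. Here $0\leq m\leq (g-1)/3$ and $m\equiv g-1 \pmod 2$.
\item[$\mathcal A_g$:] $g$ is odd, $f-y^3/x^3$ is regular at $O$, and the other poles of $f$ have total degree $(g-1)/2$.
\item[$\mathcal R_g$:] $g$ is even and $f=y+\sum_{j=1}^{(g+2)/2}c_j\frac{y+y_j}{x-x_j}$, where the $(x_j,y_j)$ are distinct rational points, $c_j\in K^*$ and $\sum c_j(1,x_j,y_j)=(a_2,a_4,0)$.
\end{itemize}
Theorem \ref{isom} shows that the families are disjoint and gives the isomorphisms inside each of them. Theorem \ref{nonempty} shows that none is empty, and says which elliptic curves occur in each. For $g=3$ the non-hyperelliptic members of $\mathcal K_{3,0}$ and $\mathcal A_3$ are the curves of $\mathcal C_0\cup\mathcal C_2$ and of $\mathcal C_1$, respectively.

Two limits should be stated. First, a curve of geometric genus one has smooth $C_1$ if $g\leq4$, or if its singularities are ordinary cusps, but not always. The remaining curves are classified by Theorem \ref{ruled}, and we give no list of equations for them. By Proposition \ref{bertini}, such a list would have to include all ruled surfaces over all the curves displayed above. Second, for $p\neq3$ we obtain the descent criterion, but no normal forms.

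\section{Regular curves as covers of their Frobenius pullbacks}\label{s2}

Let $K$ be a field of characteristic $p>0$. A \emph{curve} is a projective and geometrically integral $K$-scheme of dimension one. Its genus is the arithmetic genus, and its geometric genus is the genus of the normalization of its base extension to $\Kb$. Isomorphisms and degrees are taken over $K$. The Frobenius pullback $C^{(p)}$ of a curve $C$ has the same underlying space as $C$, and structure sheaf
\[K\Ou_C^p=K\otimes_{K^p}\Ou_C^p.\]
The Frobenius isomorphism $K^{1/p}\to K$ identifies it with the base extension $C^{K^{1/p}}$.

We denote by $\Omega_K$ and $\Omega_X$ the modules of differentials over $\mathbb F_p$, with derivation $d$. We write $d_K$ for the derivation with values in $\Omega_{X/K}$, and $T_X$ for the sheaf of $K$-derivations of $\Ou_X$. A function $f\in K(X)$ is \emph{separating} if $d_Kf\neq0$ at the generic point. The value $\omega(P)$ of a differential at a closed point is its image in $\Omega_X\otimes k(P)$.

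We will use three standard facts (see \cite[\S\S25--26]{Ma}). The map $\m_P/\m_P^2\to\Omega_X\otimes k(P)$ is injective. If $X$ is regular, then $\Omega_X$ is locally free, as one sees by applying the first fact to local equations of $X$ in an affine space. If $X$ is smooth at $P$, then $\Omega_K\otimes_K k(P)\to\Omega_X\otimes k(P)$ is injective.

\begin{defn}
A \emph{Frobenius cover} of a regular curve $X$ is a curve $C$ with a finite morphism $\pi\colon C\to X$ such that, locally on $X$,
\[\pi_*\Ou_C=\Ou_X[z]/(z^p-f).\]
\end{defn}

For a scheme of this shape, geometric integrality means that $f$ is separating. In that case $K\cdot K(C)^p=K\cdot K(X)^p(f)=K(X)$. Hence $X$ is the normalization of $C^{(p)}$, and locally
\begin{equation}\label{pullback}
\Ou_{C^{(p)}}=K\Ou_X^p[f].
\end{equation}
The sheaf $\Omega_{C/X}$ is free on $dz$. So if $z'$ is another local generator, then $dz'/dz$ is a unit. Writing $z'$ as a polynomial in $z$ and taking $p$-th powers, we find for $f'=z'^p$ that
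\begin{equation}\label{change}
df'=(dz'/dz)^p\,df.
\end{equation}

\begin{lemm}\label{regular}
Every regular curve $C$ is a Frobenius cover of $C_1$. For a Frobenius cover and a closed point $P\in X$, the following are equivalent:
\begin{enumerate}
\item $C$ is regular over $P$;
\item $f\notin\Ou_{X,P}^p+\m_P^2$;
\item $df(P)\neq0$.
\end{enumerate}
\end{lemm}
\begin{proof}
The local rings of $C$ are finite extensions of degree $p$ of the discrete valuation rings of $C_1$. Either the ramification index or the residue degree equals $p$. Accordingly, the extension is generated by a uniformizer or by a lift of a generator of the residue field. This gives the first claim.

If $f(P)\notin k(P)^p$, then $\m_P$ generates the maximal ideal upstairs and $df$ has non-zero image in $\Omega_{k(P)}$, so all three conditions hold. Otherwise we may subtract a $p$-th power and assume $f\in\m_P$. Then each condition says that $f\notin\m_P^2$.
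\end{proof}

When $X$ is smooth, (\ref{change}) shows that the zeros of the forms $d_Kf$ define an effective divisor $\Delta$ on $X$. We call it the \emph{critical divisor} of $C$.

\begin{lemm}\label{sing}
If $X$ is smooth, the singular points of $C^{\Kb}$ are those lying over $\Delta$, and over a geometric point of multiplicity $r-1$ in $\Delta$ the singularity is $z^p=t^r$. If $X$ is not smooth, then $C^{\Kb}$ has a singularity with $\delta$-invariant at least $p$.
\end{lemm}
\begin{proof}
If $d_Kf$ has order $r-1$, then $p\nmid r$, and in the completed local ring we have $f=c^p+t^r$ for a suitable parameter $t$. For the last claim, let $\widetilde\Ou$ be the normalization of a singular local ring $\Ou$ of $X^{\Kb}$. Then $\widetilde\Ou[z]/\Ou[z]$ has dimension $p\dim\widetilde\Ou/\Ou\geq p$.
\end{proof}

We will also need the following consequence of Nakayama's lemma.

\begin{lemm}\label{nak}
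Let $R\subset R'$ be a finite extension of local rings with $R'^p\subset R$. If $\Omega_{R'/R}=0$, then $R=R'$.
\end{lemm}
\begin{proof}
The extension is unramified, so $R'/\m_RR'$ is a separable field extension of $R/\m_R$. It is also purely inseparable, hence trivial.
\end{proof}

\section{Singular curves coming from regular curves}\label{s3}

In this section $K$ is separably closed of any characteristic $p>0$. We determine the curves $Y$ over $K$ which are isomorphic to $C^{(p)}$ for some regular curve $C$.

\subsection{Pinchings, forms and connections}

\begin{defn}
Let $Y$ be a curve with normalization $X$.
\begin{enumerate}
\item We call $Y$ a \emph{pinching} if $X\to Y$ is a homeomorphism and locally $\Ou_Y=K\Ou_X^p[u]$ for some function $u$.
\item A \emph{connection} on $Y$ is a derivation $\nabla\colon\Ou_Y\to\Ou_Y\otimes_K\Omega_K$ extending $d\colon K\to\Omega_K$.
\item A connection on a pinching is \emph{transversal} at $P$ if $(du-\nabla u)(P)\neq0$ in $\Omega_X\otimes k(P)$.
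\item A \emph{form} of $Y$ is a subsheaf of $K^p$-algebras $\Ou_0\subset\Ou_Y$ such that $K\otimes_{K^p}\Ou_0=\Ou_Y$.
\end{enumerate}
\end{defn}

In a pinching $u$ is separating, so $\Ou_Y$ is free over $K\Ou_X^p$ on $1,u,\dots,u^{p-1}$. A connection extends to $K(X)$, and therefore kills $\Ou_X^p$. Thus $d-\nabla$ is a derivation over $K\Ou_X^p$, and a change of $u$ multiplies $du-\nabla u$ by a unit. Hence transversality is well defined. It holds for every connection outside the finite set
\[\Sigma=\{P\mid d_Ku(P)=0\}.\]
Two connections differ by an element of $H^0(Y,T_Y)\otimes_K\Omega_K$. A form $\Ou_0$ determines the connection $d\otimes1$, whose kernel is $\Ou_0$.

\begin{lemm}\label{forms}
Let $Y$ be a pinching. Then $C\mapsto\Ou_C^p$ is a bijection from the Frobenius covers of $X$ with $C^{(p)}=Y$, up to isomorphism over $X$, to the forms of $Y$. The curve $C$ is regular over $P$ if and only if the connection of its form is transversal at $P$.
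\end{lemm}
\begin{proof}
A form $\Ou_0$ is the kernel of a connection, so it contains $\Ou_X^p$. Near $P$ write $u=\sum c_jf_j$, with $c_j\in K$ and $f_j\in\Ou_0$. For some $f=f_j$ the derivative $df/du$ is a unit. By Lemma \ref{nak} we have $\Ou_Y=K\Ou_X^p[f]$ near $P$, and faithful flatness gives $\Ou_0=\Ou_X^p[f]$. Taking $p$-th roots we obtain a Frobenius cover, and this inverts the given map. Finally, $f$ is killed by the connection of $\Ou_0$, so transversality means $df(P)\neq0$. Now apply Lemma \ref{regular}.
\end{proof}

Cartier's theorem \cite[Theorem 5.1]{Ka}, and its version in \cite{BMS}, produce a form from an integrable connection with zero $p$-curvature. Both properties are automatic when there are no vector fields. The next proposition, in the spirit of \cite{Og}, shows that over a separably closed field one does not need them in order to find some form.

\begin{prop}\label{existsform}
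A curve $Y$ which has a connection has a form.
\end{prop}
\begin{proof}
Choose a very ample sheaf $\mathcal L$ which is a $p$-th power. Let $e$ be a basis of $H^0(Y,\mathcal L)$, written as a column, and suppose that in this embedding $Y$ is cut out by polynomials of degree $r$. By hypothesis, every derivation $\delta$ of $K$ extends to $\Ou_Y$. The transition functions of $\mathcal L$ are $p$-th powers, so $\delta$ extends further to $\bigoplus_kH^0(Y,\mathcal L^k)$. Write $\delta e=M_\delta e$.

Let $T$ be a square matrix of indeterminates and let $L=K(T)$. Let $I$ be the $L$-space of homogeneous polynomials of degree $r$ vanishing at $Te$, and let $c_\alpha\in L$ be the coefficients of its reduced echelon basis. Extend $\delta$ to $L$ by $\delta T=-TM_\delta$. Then $\delta(Te)=0$, so $I$ is stable under the action of $\delta$ on coefficients. This action kills the pivots of the echelon basis, and hence $\delta c_\alpha=0$ for all $\alpha$.

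Thus every derivation of $K$ extends to a derivation of $L$ which kills $L_0=L^p(c_\alpha)$. It follows that $K$ and $L_0$ are linearly disjoint over $K^p$. Indeed, suppose that $\sum a_il_i=0$ is a shortest relation with $a_i\in K$, $a_1=1$ and $l_i\in L_0$ independent over $K^p$. Differentiating gives $\delta a_i=0$ for all $\delta$, so $a_i\in K^p$, a contradiction. By MacLane's criterion, $L_0$ is separable over $K^p$.

Choose a non-zero multiple $h\in K[T]$ of $\det T$ such that all $c_\alpha$ lie in $B=K[T,1/h]$. The $K^p$-algebra $B_0=B^p[c_\alpha]$ is finitely generated with fraction field $L_0$, so it is generically smooth. As $K^p$ is separably closed, there is a $K^p$-homomorphism $\chi\colon B_0\to K^p$. It extends to a $K$-homomorphism $B\to K$ by $\chi(b)=\chi(b^p)^{1/p}$.

Under $\chi$ the echelon basis of $I$ stays linearly independent. By dimension, it becomes a basis of the polynomials of degree $r$ vanishing at $\chi(T)e$. Its coefficients lie in $K^p$, so in the coordinates $\chi(T)e$ the curve $Y$ is defined over $K^p$.
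\end{proof}

\subsection{The descent criterion}

The form just obtained need not give a regular curve. We will correct it by twisting with vector fields, using the following fact (compare \cite{ST}).

\begin{lemm}\label{closed}
Let $Z$ be a curve over a separably closed field $k$ of characteristic $p$. Then $H^0(Z,T_Z)$ is spanned by vector fields $\xi$ with $\xi^p=0$ or $\xi^p=\xi$.
\end{lemm}
\begin{proof}
Let $\xi\neq0$ be a vector field. The $k$-derivations of $k(Z)$ form a line over $k(Z)$, so $\xi^p=h\xi$. From $[\xi,\xi^p]=0$ we get $\xi h=0$. Suppose $h\neq0$, and let $\mathfrak t$ be the span of the commuting fields $\xi^{p^i}$, $i\geq0$. A non-zero element of $\mathfrak t\otimes\overline k$ has the shape $b\xi$ with $\xi b=0$, and its $p$-th power is $b^ph\xi\neq0$. So the $p$-th power map is a $p$-linear endomorphism of $\mathfrak t$ with invertible matrix. Over a separably closed field, such an endomorphism has a basis of fixed vectors.
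\end{proof}

\begin{thm}\label{descent}
A curve $Y$ over $K$ is isomorphic to $C^{(p)}$ for a regular curve $C$ if and only if $Y$ is a pinching and, for each closed point $P$, some connection on $Y$ is transversal at $P$. If $H^0(Y,T_Y)=0$, then $C$ is unique up to isomorphism.
\end{thm}
\begin{proof}
Necessity follows from (\ref{pullback}) and Lemmas \ref{regular} and \ref{forms}. If there are no vector fields, there is at most one connection, hence at most one form. This gives the uniqueness.

Conversely, Proposition \ref{existsform} provides a form. Choose a form $\Ou_0$ whose connection $\nabla_0$ is transversal at as many points of $\Sigma$ as possible, and suppose that it is not transversal at $P$. Some connection $\nabla_0+\sum\xi_j\otimes da_j$ is transversal at $P$. Hence there are a vector field $\xi$ and an element $a\in K$ such that
\[(\xi u)(P)\neq0\qquad\text{and}\qquad da(P)\neq0.\]
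In particular $a\notin K^p$. The space $H^0(Y,T_Y)$ is spanned over $K$ by the $K^p$-derivations of $\Ou_0$. By Lemma \ref{closed} we may therefore assume that $\xi$ preserves $\Ou_0$, and that $\xi^p=0$ or $\xi^p=\xi$.

If $\xi^p=0$, the derivation $E=\partial/\partial a+\xi$ of $\Ou_0[a]$ satisfies $E^p=0$ and $Ea=1$. Hence $\Ou_0[a]=\bigoplus_{i<p}a^i\ker E$, and $\ker E$ is a form with connection $\nabla_0+\xi\otimes da$. If $\xi^p=\xi$, let $\Ou_0=\bigoplus_{i\in\mathbb Z/p}\Ou_0^{(i)}$ be the decomposition into eigenspaces. Then $\bigoplus a^{-i}\Ou_0^{(i)}$ is a form with connection $\nabla_0+\xi\otimes da/a$.

We may replace $a$ by $ba$ in the first case and by $a+b$ in the second, for any non-zero $b\in K^p$. In both cases $\nabla_0+\lambda\xi\otimes da$ is the connection of a form for infinitely many $\lambda\in K^*$. All these connections are transversal at $P$. At a point of $\Sigma$ where $\nabla_0$ was transversal, at most one value of $\lambda$ destroys transversality. This contradicts the choice of $\Ou_0$. So $\nabla_0$ is transversal everywhere, and Lemma \ref{forms} gives the regular curve.
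\end{proof}

\subsection{Ordinary cusps in characteristic three}

Let $p=3$. We call a regular curve $C$ \emph{cuspidal} if all singularities of $C^{\Kb}$ are ordinary cusps. By Lemma \ref{sing}, this means that $X=C_1$ is smooth and that the critical divisor is a sum of distinct rational points.

Start now with any smooth curve $X$ and a sum $\Delta=P_1+\dots+P_n$ of distinct rational points, with local parameters $t_i$. We represent classes in $H^1(X,T_X(-\Delta))$ by families of principal parts, modulo those of rational vector fields. Let $s_i$ be the class of the principal part $t_i^{-1}\,d/dt_i$ at $P_i$, that is, the Schiffer variation at $P_i$.

Choose a connection $\nabla_\eta$ of $K(X)$ and connections $\nabla_P$ of the rings $\Ou_{X,P}$, with $\nabla_P=\nabla_\eta$ for almost all $P$ and $\nabla_{P_i}t_i=0$. This is possible because each \'etale coordinate is killed by a unique local connection. The family $(\nabla_\eta-\nabla_P)_P$ represents the Kodaira--Spencer class
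\[\kappa(X,\Delta)\in H^1(X,T_X(-\Delta))\otimes_K\Omega_K.\]
Finally, let $X_\Delta$ be the curve obtained from $X$ by replacing each $\Ou_{X,P_i}$ with $K+\m_{P_i}^2$.

\begin{cor}\label{cusps}
There is a regular curve $C$ with $C_1=X$ and critical divisor $\Delta$ if and only if
\[\kappa(X,\Delta)=\sum_{i=1}^n s_i\otimes\theta_i\qquad\text{for some non-zero }\theta_1,\dots,\theta_n\in\Omega_K.\]
It is unique if $X_\Delta$ has no non-zero vector field.
\end{cor}
\begin{proof}
We have $K+\m_{P_i}^2=K\Ou_{X,P_i}^3[u]$ for every $u$ of order two at $P_i$. Together with Lemma \ref{nak} and (\ref{pullback}), this shows that $X_\Delta$ is a pinching, and that a Frobenius cover has critical divisor $\Delta$ exactly when $C^{(3)}=X_\Delta$.

Since $\nabla(t_i^2)=2t_i\nabla t_i$, a connection $\nabla$ of $K(X)$ is a connection on $X_\Delta$ if and only if it is regular outside $\Delta$ and
\begin{equation}\label{polar}
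\nabla t_i\equiv t_i^{-1}\theta_i \pmod{\m_{P_i}\otimes\Omega_K}
\end{equation}
for some $\theta_i\in\Omega_K$. By the definition of $\kappa$, such a connection with prescribed $\theta_i$ exists if and only if $\kappa(X,\Delta)=\sum s_i\otimes\theta_i$. It is transversal outside $\Delta$. At $P_i$, the value of $d(t_i^2)-\nabla(t_i^2)$ is $-2\theta_i$. Necessity now follows from Lemma \ref{forms}, and the rest from Theorem \ref{descent}.
\end{proof}

\section{Regular curves and ruled surfaces in characteristic three}\label{s4}

In this section $K$ is any field of characteristic three and $X$ is a regular curve of genus $g_X$.

\subsection{The ruled surface of a regular curve}

A \emph{ruled surface} over $X$ is a Zariski locally trivial $\Py^1$-bundle $S\to X$. Equivalently, it is the bundle $\Py(V)$ of lines in a vector bundle $V$ of rank two. If $F$ is the absolute Frobenius of $X$, we put $S^F=\Py(F^*V)$. In a local fiber coordinate, the relative Frobenius $S\to S^F$ is $z\mapsto w=z^3$.

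Let $\sigma$ be a section of $S^F$, and let $C_\sigma\subset S$ be its preimage. Near any point of $X$, after replacing $z$ by $1/z$ if necessary, $\sigma$ is given by $w=f$ with $f$ regular, and $C_\sigma$ is given by $z^3=f$. We call $\sigma$ \emph{admissible} if these functions $f$ are separating and $df$ vanishes nowhere.

\begin{lemm}\label{moebius}
Let $z,z'$ be two generators of a Frobenius cover over $\Ou_{X,P}$. There is a unique $\gamma\in\PGL_2(K(X))$ with $z'=\gamma(z)$, and it belongs to $\PGL_2(\Ou_{X,P})$. Moreover,
\[1\wedge z'\wedge z'^2=(dz'/dz)^3\;1\wedge z\wedge z^2.\]
\end{lemm}
\begin{proof}
A non-trivial M\"obius transformation cannot fix an element of degree three, which gives the uniqueness. After a translation we have $z'=bz+cz^2$. Then
\[z'=\frac{b^2z-c^2f}{b-cz},\qquad z'^2=2bcf+c^2fz+b^2z^2.\]
Both determinants in question are equal to $b^3-c^3f$. This is the cube of the unit $dz'/dz=b-cz$.
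\end{proof}

\begin{thm}\label{ruled}
The assignment $(X,S,\sigma)\mapsto C=C_\sigma$ is an equivalence of groupoids, from the triples formed by a regular curve, a ruled surface $S=\Py(V)$ over it and an admissible section of $S^F$, to the regular curves over $K$. We have $C_1=X$, and
\[g(C)=3g_X-2+\sigma^2,\qquad h^0(C,T_C)=\dim\End(V)-1.\]
\end{thm}
\begin{proof}
By Lemma \ref{regular}, $C_\sigma$ is a regular curve with $C_1=X$.

Conversely, let $C$ be regular and $X=C_1$. Cover $X$ by open sets on which $\pi_*\Ou_C$ has a generator $z_i$. By Lemma \ref{moebius} we have $z_i=\gamma_{ij}(z_j)$, and the uniqueness shows that $(\gamma_{ij})$ is a cocycle. It defines a ruled surface $S$ containing $C$. Cubing these relations, we see that the functions $z_i^3$ define a section $\sigma$ of $S^F$ with $C=C_\sigma$. It is admissible by Lemma \ref{regular}.

An isomorphism $C_\sigma\to C_{\sigma'}$ induces an isomorphism $X\to X'$. Suitable local fiber coordinates of $S$ and $S'$ then give two generators of the same cover. By Lemma \ref{moebius}, the isomorphism extends uniquely to the ruled surfaces over small open sets, and these extensions glue. Cubing shows that the extension carries $\sigma$ to $\sigma'$. This proves the equivalence.

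Let $N$ be the normal bundle of $\sigma$. The local bases $dw$ of $N^{-1}$ transform by $dw'/dw=(dz'/dz)^3$. Hence $\det\pi_*\Ou_C\simeq N^{-1}$ by Lemma \ref{moebius}, and Riemann--Roch gives $1-g(C)=3(1-g_X)-\sigma^2$.

A $K$-derivation of $K(C)$ kills $K(X)$. So $\pi_*T_C$ has the local basis $\partial_z,z\partial_z,z^2\partial_z$, and is identified by restriction with the direct image of $T_{S/X}$. In odd characteristic this is the sheaf of traceless endomorphisms of $V$.
\end{proof}

The iterated normalized Frobenius pullbacks of a curve are eventually smooth. Thus every regular curve in characteristic three is obtained from a smooth curve by a finite, canonical sequence of these constructions.

\begin{cor}\label{small}
If a regular curve $C$ has geometric genus one and genus at most four, then $C_1$ is smooth of genus one.
\end{cor}
\begin{proof}
Let $X=C_1$. The normalization $\widetilde X$ of $X^{\Kb}$ has genus one. By (\ref{change}), the forms $d_Kf$ define a non-zero map from the pullback of $N^{-1}$ to $\Omega_{\widetilde X/\Kb}\simeq\Ou_{\widetilde X}$. Suppose that $X$ is not smooth, so that $g_X\geq2$. The singular points of $X^{\Kb}$ are unibranch, because $X$ stays regular over the separable closure of $K$. So the map vanishes above them, and $\sigma^2\geq1$. Hence $g(C)\geq5$.
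\end{proof}

\subsection{Every ruled surface occurs}

Let $M$ be an invertible sheaf and $W=F^*V\otimes M$. A nowhere vanishing section of $W$ defines a section $\sigma$ of $S^F$ with $\sigma^2=\deg W$. We write sections of $W$ locally as pairs $(a,b)$, using frames of $V$ and $M$. Then $df$ is a unit multiple of $a\,db-b\,da$.

\begin{prop}\label{bertini}
Let $K$ be imperfect and let $W$ be globally generated. Suppose that at each non-smooth point of $X$, and at one smooth point, some global section of $W$ has $a\,d_Kb-b\,d_Ka\neq0$. Then some section of $W$ defines an admissible section of $S^F$. In particular, every ruled surface over every regular curve occurs in Theorem \ref{ruled}.
\end{prop}
\begin{proof}
We use cubes to make values and derivatives vary independently, as in \cite{Po}. Fix $\tau\in K\setminus K^3$ and a basis $(a_i,b_i)$, $1\leq i\leq r$, of $H^0(X,W)$. Denote by $e_c$ the section with coordinates $c$. If $c=u+\tau v$, where the entries of $u$ and $v$ are cubes in $K$, then $a\,db-b\,da$ equals
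\[\omega(u,v)=\sum_{i,j}c_ic_j(a_i\,db_j-b_i\,da_j)+(e_c\wedge e_v)\,d\tau.\]
This polynomial expression makes sense for all $(u,v)\in\Kb^{2r}$. Consider the pairs for which $\omega(u,v)$ vanishes nowhere and has non-zero image in $\Omega_{X/K}$ at the generic point. They form an open set, since $X$ is proper and $\Omega_X$ is locally free. The pairs whose entries are cubes in $K$ are Zariski dense, so it suffices to show that this open set is not empty.

Take $c\in\Kb^r$ general. Then $e_c$ has no zeros, since $W$ is globally generated of rank two. By hypothesis, the image of $\omega$ in $\Omega_{X/K}$, which depends only on $c$, vanishes at finitely many points $P$, all of them smooth. At each of them $d\tau(P)\neq0$, and $v\mapsto(e_c\wedge e_v)(P)$ is a non-zero linear form. Hence $\omega(c-\tau v,v)$ vanishes nowhere for general $v$.

If $\deg M$ is large, then $W$ is globally generated and $H^0(X,W)$ surjects onto $W/\m_P^2W$ at finitely many given points. The hypotheses then hold, which proves the last claim.
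\end{proof}

\section{The structure of geometrically elliptic regular curves of arbitrary genus}\label{s5}

From now on $K$ is separably closed and imperfect of characteristic three, and $K^3$ is its subfield of cubes. Let $X$ be a smooth curve of genus one. Its rational points are dense, and the choice of one of them as origin $O$ gives an equation
\[y^2=x^3+a_2x^2+a_4x+a_6.\]
The $j$-invariant vanishes if and only if $a_2=0$. We fix local parameters $t_P$ at the closed points, with $t_O=x/y$, and we write $L(D)=H^0(X,\Ou_X(D))$.

\subsection{Coordinates on ruled surfaces over an elliptic curve}

Given a divisor $D$ and $\varepsilon\in\{0,1\}$, put $\varepsilon_O=\varepsilon$ and $\varepsilon_P=0$ for $P\neq O$. Let $S(D,\varepsilon)$ be the ruled surface with function field $K(X)(z)$ whose fiber coordinate near $P$ is
\[z_P=t_P^{\ord_PD}\,(z-\varepsilon_P\,y/x).\]
It is $\Py(V)$, where $V$ is the extension of $\Ou_X$ by $\Ou_X(D)$ defined by the principal part $\varepsilon y/x$ at $O$. The section $z=\infty$ corresponds to the subbundle $\Ou_X(D)$ and has self-intersection $-\deg D$.

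No function on $X$ has a single simple pole. So the extensions $V_0$ and $V_1$ belonging to $S(0,1)$ and $S(-O,1)$ do not split. By Atiyah's theorem (\cite{At}, see also \cite[V.2.15]{Ha}), every indecomposable bundle of rank two on $X^{\Kb}$ is a twist of $V_0$ or $V_1$ by an invertible sheaf. We recall that $V_1$ is stable, that $\dim\End(V_0)=2$, and that $\Ou_X$ is the only line subbundle of $V_0$ of non-negative degree.

\begin{lemm}\label{atiyah}
Every ruled surface over $X$ is isomorphic over $X$ to $S(D,0)$ with $\deg D\geq0$, to $S(0,1)$, or to $S(-O,1)$.
\end{lemm}
\begin{proof}
If $V$ decomposes over $\Kb$, then it has there an endomorphism with two distinct eigenvalues. This is an open condition on the vector space $\End(V)$, so there is such an endomorphism over $K$. Its eigenvalues lie in $K$, and $V$ decomposes over $K$.

Otherwise $V\simeq V_i\otimes\mathcal L$ over $\Kb$. Taking determinants shows that $\mathcal L^2$ is defined over $K$. Multiplication by two on the Picard scheme is \'etale, so $\mathcal L$ is defined over $K$ too. Being an isomorphism is an open condition on $\operatorname{Hom}(V,V_i\otimes\mathcal L)$, so there is one over $K$.
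\end{proof}

\begin{lemm}\label{sym}
The surface $S(-O,1)$ is the surface of pairs $(P,\ell)$, where $P\in X$ and $\ell\subset\Py^2$ is a line through $P$, and $z$ is the slope of $\ell$. Taking the residual intersection of $\ell$ with $X$ identifies it with $\Sym^2X$, ruled by $\{Q_1,Q_2\}\mapsto-Q_1-Q_2$.
\end{lemm}
\begin{proof}
The slope is a fiber coordinate over $X\setminus\{O\}$. Near $O$ a fiber coordinate is given by the intersection of $\ell$ with the horizontal axis, that is, by
\[x-\frac yz=\frac{xt_O^2\,z_O}{1+t_O^2z_O}.\]
Since $xt_O^2$ is a unit at $O$, the function $z_O$ is also a fiber coordinate there. The second claim follows from the group law.
\end{proof}

For a rational point $Q=(x_Q,y_Q)$, the function $\zeta_Q=(y+y_Q)/(x-x_Q)$ has simple poles at $Q$ and $O$, and no others.

\begin{lemm}\label{fractions}
Suppose that the poles of $f$ outside $O$ are simple and lie at the rational points $Q_j=(x_j,y_j)$. Then $f-y^3/x^3$ is regular at $O$ if and only if
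\[f=y+c_0+\sum_{j\geq1} c_j\zeta_{Q_j}\qquad\text{with}\qquad\sum_{j\geq1}c_j=a_2.\]
It lies in $\m_O^3$ if and only if, in addition, $c_0=0$, $\sum c_jx_j=a_4$ and $\sum c_jy_j=0$.
\end{lemm}
\begin{proof}
Modulo $\m_O^3$ we have
\[\frac{y^3}{x^3}\equiv y+a_2\frac yx+a_4\frac y{x^2},\qquad \zeta_Q\equiv\frac yx+x_Q\frac y{x^2}+y_Q\frac1x.\]
So if $f-y^3/x^3$ is regular at $O$, then $f-y$ lies in $L(O+\sum Q_j)$, which has basis $1,\zeta_{Q_j}$. It remains to compare the coefficients of $y/x$, $1$, $y/x^2$ and $1/x$, whose orders at $O$ are $-1,0,1,2$.
\end{proof}

\subsection{The families and their isomorphisms}

A function $f\in K(X)$ defines a section $\sigma$ of $S(D,\varepsilon)^F$, whose coordinate near $P$ is
\[f_P=t_P^{3\ord_PD}\,(f-\varepsilon_P\,y^3/x^3).\]
Let $A=\sum_P\max(0,-\ord_Pf_P)P$ be its divisor of poles. Then $\sigma$ meets the section $\sigma_\infty$ at infinity along $A$. From $(\sigma-\sigma_\infty)^2=0$ and $\sigma_\infty^2=-3\deg D$ we get
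\begin{equation}\label{square}
\sigma^2=2\deg A+3\deg D.
\end{equation}
By Lemma \ref{regular}, $\sigma$ is admissible if and only if the following holds:
\begin{itemize}
\item[(R)] $f$ is separating, and for no closed point $P$ does $f_P$ or $1/f_P$ belong to $\Ou_{X,P}^3+\m_P^2$.
\end{itemize}
For separating $f$, the second part of (R) is automatic outside the critical divisor
\[\Delta=\Div(d_Kf)+2A+3D,\]
which is effective of degree $\sigma^2$. At a rational point $P$ of $\Delta$ it simply says that $f_P(P)\notin K^3\cup\{\infty\}$.

\begin{defn}
Let $g\geq2$. The following families consist of the curves $z^3=f$ in $S(D,\varepsilon)$, where $X$ runs over all elliptic curves and $f$ satisfies (R).
\begin{itemize}
\item[$\mathcal K_{g,m}$:] Here $0\leq m\leq(g-1)/3$ and $m\equiv g-1\pmod2$. We take $\varepsilon=0$, $\deg D=m$ and $\Div(f)=B-A-3D$, where $A,B$ are disjoint effective divisors with $\deg A+\deg B=g-1$. If $D$ is principal we take $D=0$.
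\item[$\mathcal A_g$:] Here $g$ is odd and $(D,\varepsilon)=(0,1)$. The function $f-y^3/x^3$ is regular at $O$, and the poles of $f$ outside $O$ have total degree $(g-1)/2$.
\item[$\mathcal R_g$:] Here $g$ is even, $(D,\varepsilon)=(-O,1)$ and $f=y+\sum_{j=1}^{(g+2)/2}c_j\zeta_{Q_j}$. The $Q_j=(x_j,y_j)$ are distinct rational points, $c_j\in K^*$ and $\sum c_j(1,x_j,y_j)=(a_2,a_4,0)$.
\end{itemize}
\end{defn}

\begin{thm}\label{converse}
Every member $C$ of these families is a regular non-smooth curve of genus $g$ and geometric genus one, with $C_1=X$. The dimension of $H^0(C,T_C)$ is $0$ in $\mathcal R_g$ and $1$ in $\mathcal A_g$. In $\mathcal K_{g,m}$ it is $m+1$, unless $D=0$, in which case it is $3$.
\end{thm}
\begin{proof}
In each family $\sigma^2=g-1$, by (\ref{square}) and Lemma \ref{fractions}. Apply Theorem \ref{ruled}.
\end{proof}

\begin{thm}\label{main}
Let $C$ be a regular curve of genus $g\geq2$ such that $C_1$ is smooth of genus one. Then $C$ is isomorphic to a member of $\mathcal K_{g,m}$ for some $m$, of $\mathcal A_g$, or of $\mathcal R_g$. The hypothesis on $C_1$ holds for every regular curve of geometric genus one which is cuspidal or has genus at most four.
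\end{thm}
\begin{proof}
The last claim follows from Lemma \ref{sing} and Corollary \ref{small}. By Theorem \ref{ruled} and Lemma \ref{atiyah}, $C$ is the curve $z^3=f$ in one of the listed surfaces, and $f$ satisfies (R). By (\ref{square}),
\[g-1=2\deg A+3\deg D.\]

If the surface is $S(D,0)$, let $B$ be the divisor of zeros of the $f_P$. Then $\Div(f)+3D=B-A$, and $C\in\mathcal K_{g,\deg D}$.

If it is $S(0,1)$, then $z=\infty$ is the only section of self-intersection zero. So $A$ does not depend on the choice of origin. Choosing $O$ outside $A$, we get $C\in\mathcal A_g$.

In the remaining case $C\subset\Sym^2X$, and $z=\infty$ is the curve of pairs containing $O$. The diagonal has degree four over $X$, so it is different from $C$. After moving $C$ by a general translation of $X$, we may assume that $\{O,O\}\notin C$ and that no singular point of $C^{\Kb}$ lies on $z=\infty$. The first condition says that $O\notin A$, that is, $f-y^3/x^3\in\m_O^3$. The second says that $d_K(1/f)$ does not vanish on $A$. Thus $A$ is \'etale over $K$, and is a sum of $(g+2)/2$ distinct rational points. By Lemma \ref{fractions}, $C\in\mathcal R_g$.
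\end{proof}

\begin{thm}\label{isom}
Members of different families are not isomorphic. Let $C,C'$ be members of the same family, with data $(X,O,D,f)$ and $(X',O',D',f')$. Below, $\varphi,\psi\colon X'\to X$ denote isomorphisms of curves, which need not preserve the origins.
\begin{enumerate}
\item In $\mathcal K_{g,m}$, we have $C\simeq C'$ if and only if one of the following holds for some $\varphi$:
\begin{itemize}
\item $f'=u^3\varphi^*f+h^3$, where $\Div(u)=\varphi^*D-D'$ and $h\in L(D')$;
\item $m=0$ and $f'=u^3/\varphi^*f$, where $\Div(u)=-\varphi^*D-D'$;
\item $D=0$, $D'=0$ and $f'=\gamma(\varphi^*f)$, where $\gamma\in\PGL_2(K^3)$.
\end{itemize}
\item In $\mathcal A_g$, we have $C\simeq C'$ if and only if $f'=c^3\varphi^*f+h^3$ for some $\varphi$, some $c\in K^*$ and some $h\in L(O'+\varphi^*O)$.
\item In $\mathcal R_g$, we have $C\simeq C'$ if and only if $\Sym^2\psi$ carries $C'$ onto $C$ for some $\psi$.
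\end{enumerate}
\end{thm}
\begin{proof}
Each listed condition gives an isomorphism of function fields, hence of regular curves. Conversely, an isomorphism $C'\to C$ extends, by Theorem \ref{ruled}, to an isomorphism of ruled surfaces over some $\varphi$. For a given genus, the decomposability of $V$ and the least self-intersection of a section distinguish the families.

(1) If $m>0$, then $z=\infty$ is the only section of negative self-intersection, so $z'=uz+h$. This map is an isomorphism over every point exactly when $u$ and $h$ are as stated. If $m=0$ and $D\neq0$, the only sections of self-intersection zero are $z=0$ and $z=\infty$. They are preserved or exchanged, which gives the first or the second case. If $D=0$, the surface is $X\times\Py^1$, so $D'=0$ and the map lies in $\PGL_2(K)$. In all cases we conclude by cubing.

(2) The section $z=\infty$ is preserved, so $z'=cz+h$. Comparing local fiber coordinates, we see that $c$ is a unit everywhere, and that $h$ has at most simple poles, at $O'$ and $\varphi^{-1}(O)$.

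(3) An automorphism of $\Py(V_1)$ over $X$ comes from an isomorphism $V_1\simeq V_1\otimes\mathcal L$ with $\mathcal L^2$ trivial. Since $V_1$ is stable, it is determined by $\mathcal L$. So at most four isomorphisms of the surfaces lie over $\varphi$. Now write $\psi=\psi_0+Q$, where $\psi_0$ preserves the origins and $Q\in X(K)$. Then $\Sym^2\psi$ lies over $\psi_0-2Q$. As $K$ is separably closed, each $\varphi$ arises from exactly four maps $\psi$. These give four different isomorphisms of the surfaces, and hence all of them.
\end{proof}

\begin{thm}\label{nonempty}
Each family has a member with $C_1\simeq X$ for every elliptic curve $X$, with two exceptions. The family $\mathcal R_2$ has one if and only if $j(X)\notin K^3$, and $\mathcal A_3$ has one if and only if $j(X)\neq0$.
\end{thm}
\begin{proof}
For $\mathcal K_{g,m}$ we have $g\geq3$. Choose $D$ of degree $m$ such that $3D$ is not equivalent to $3mO$. The condition $B-A\sim3D$ on the $g-1$ points of $A$ and $B$ defines a copy of $X^{g-2}$ in $X^{g-1}$, which is not a diagonal. So we may take these points rational and distinct. A function $f$ with divisor $B-A-3D$ is then separating, and $\Delta$ is disjoint from $A+B$. Replacing $f$ by $cf$, with $c\in K^*$, keeps $\Delta$ and adds $dc/c$ to $df_P/f_P$. Since $dc/c$ takes infinitely many values, we can make this form non-zero at every point of $\Delta$. Then (R) holds.

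For $\mathcal A_g$, take $f$ as in Lemma \ref{fractions}, with $(g-1)/2$ non-zero coefficients $c_j$ of sum $a_2$. This is possible unless $g=3$ and $a_2=0$, and for $g=3$ there is no other shape for $f$. Again $\Delta$ is disjoint from $A$. Changing $c_0$ adds an arbitrary exact element of $\Omega_K$ to $df_P$, so (R) holds for a suitable $c_0$.

For $\mathcal R_g$ with $g\geq4$, take $W=F^*V_1\otimes M$ of degree $g-1$. This bundle is stable over $\Kb$. Indeed, a destabilizing line subbundle of $F^*V_1$ would have no non-zero map to the quotient. As $\Omega_{X/K}$ is trivial, it would be horizontal, and by Cartier's theorem it would destabilize $V_1$. Hence
\[h^0(W(-kP))=\max(0,\,g-1-2k)\]
for every geometric point $P$. So $W$ is globally generated, and it has a section $e$ with a simple zero at $O$. Choose a section $e'$ whose value at $O$ is independent of the derivative of $e$. Then $a\,d_Kb-b\,d_Ka$ is non-zero at $O$ for $e'$ or for $e'+e$. We conclude by Proposition \ref{bertini} and the proof of Theorem \ref{main}.

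For $g=2$ the only family is $\mathcal R_2$, and $\Delta$ is a rational point $P$. The space $H^1(X,T_X(-P))\simeq H^1(X,T_X)$ is spanned by $s_1$. By Corollary \ref{cusps}, a member exists if and only if $X$ has no connection. By Proposition \ref{existsform}, this means that $X$ is not defined over $K^3$, that is, $j(X)\notin K^3$.
\end{proof}

\subsection{Small genus and cuspidal curves}

\begin{exm}
The family $\mathcal R_2$ belongs to the known case of genus two (see \cite{BN}).

In genus three the families are $\mathcal K_{3,0}$ and $\mathcal A_3$. The divisor $R$ of \cite[Section 6]{BMS} is the zero divisor of a non-zero section of $\Omega_{C/C_1}^{-1}=T_C$. In $\mathcal K_{3,0}$ this section is $z\partial_z$, which has simple zeros over $A$ and $B$. In $\mathcal A_3$ it is $\partial_z$, which has a double zero over $A$. By \cite{BMS}, $R$ is reduced in $\mathcal C_0\cup\mathcal C_2$ and non-reduced in $\mathcal C_1$. Hence these are the non-hyperelliptic members of $\mathcal K_{3,0}$ and of $\mathcal A_3$, respectively.

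In genus four the families are $\mathcal K_{4,1}$ and $\mathcal R_4$. In the first one $A=0$, and we may choose the origin so that $D=O$. So the regular curves of genus four and geometric genus one are exactly the curves
\[z^3=ay+bx+c\qquad\text{and}\qquad z^3=y+\sum_{j=1}^3c_j\frac{y+y_j}{x-x_j}\]
which satisfy (R), with $c_j$ and $(x_j,y_j)$ as in the definition of $\mathcal R_4$.
\end{exm}

We finish by combining the two descriptions. Let $\Delta=P_1+\dots+P_{g-1}$ be a sum of distinct rational points of $X$. Choose the origin so that $P_i=(x_i,y_i)$ with the $x_i$ distinct and $y_i\neq0$. Let $Z(\Delta)=(Z_{ij})_{0\leq i,j<g}$ be the alternating matrix with
\[Z_{i0}=1,\qquad Z_{ij}=\frac{y_i+y_j}{x_i-x_j}\qquad(i,j\geq1,\ i\neq j).\]

\begin{cor}
A cuspidal curve $C$ with $C_1=X$ and critical divisor $\Delta$ satisfies
\[h^0(C,T_C)=g-\operatorname{rank}Z(\Delta).\]
If $\det Z(\Delta)\neq0$, then $s_1,\dots,s_{g-1}$ is a basis of $H^1(X,T_X(-\Delta))$. Up to isomorphism, the cuspidal members of $\mathcal R_g$ correspond bijectively to the pairs $(X,\Delta)$ such that $\det Z(\Delta)\neq0$ and no coordinate of $\kappa(X,\Delta)$ in this basis is zero.
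\end{cor}
\begin{proof}
We have $C^{(3)}=X_\Delta$. As in (\ref{polar}), the vector fields on $X_\Delta$ are the rational fields $\xi$ which are regular outside $\Delta$ and satisfy $\xi t_i\in Kt_i^{-1}+\m_{P_i}$. We take $t_i=x-x_i$. Such a field has the shape
\[\xi=\Big(c_0+\sum_{j\geq1}c_j\zeta_{P_j}\Big)\,y\frac{d}{dx},\qquad\sum_{j\geq1}c_j=0.\]
In characteristic three $y(y+y_i)\equiv2y_i^2\pmod{\m_{P_i}^2}$, so the term with $j=i$ already satisfies the condition at $P_i$. That condition therefore becomes $c_0+\sum_{j\geq1}Z_{ij}c_j=0$. Hence the vector fields form the kernel of $Z(\Delta)$.

A linear relation between the $s_i$ gives a vector field on $X_\Delta$, and $h^1(X,T_X(-\Delta))=g-1$. This proves the second claim. By Theorems \ref{converse} and \ref{main}, the members of $\mathcal R_g$ are exactly the curves without vector fields in our classification. The last claim now follows from Corollary \ref{cusps}.
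\end{proof}

\end{document}
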